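\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\def\rd{\mathrm d}

\title[A short proof of the $r$-neutralized entropy formula]{On $r$-neutralized entropy: a short proof of the entropy formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dong and Qiao proved that, for a hyperbolic measure of a $C^{1+\alpha}$ diffeomorphism, Bowen balls of length $n$ and radius $e^{-nr}$ lose mass at the exponential rate $h+rd$, where $h$ is the local entropy and $d$ the pointwise dimension. In this article we give a short proof, by comparing the measure with explicit sums of point masses. The same argument handles nonergodic measures and zero Lyapunov exponents, and it has the Barreira--Pesin--Schmeling theorem as a consequence. We also shorten the proof that measures maximizing $r$-neutralized entropy exist on hyperbolic sets of surfaces.
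\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and results}

Entropy and dimension both describe how fast an invariant measure decays on shrinking neighborhoods of a typical point. Entropy uses Bowen balls of fixed radius and growing length \cite{BK}, while pointwise dimension uses metric balls of vanishing radius \cite{Y82,LY2,BPS}.

Ben Ovadia and Rodriguez Hertz \cite{ORH} considered Bowen balls of length $n$ and radius $e^{-nr}$, and showed that their decay rate tends to the local entropy as $r\to0$. For fixed $r$, the rate was computed by Ben Ovadia \cite{O24} along unstable manifolds and by Dong and Qiao \cite{DQ} for the measure itself. Related variational principles appear in \cite{CKX,CXZ}. Our purpose is to give a simple proof of the formula of Dong and Qiao.

\subsection{$r$-neutralized local entropy formula}

Throughout, $f$ is a $C^{1+\alpha}$ diffeomorphism of a closed Riemannian manifold $(M,d)$, and $\mu$ is an $f$-invariant Borel probability measure. The {\bf Bowen ball} $B(x,n,\rho)$ is the open ball of radius $\rho$ about $x$ for the metric
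\[
d_n(x,y)=\max_{0\le j<n}d(f^jx,f^jy).
\]
For $r>0$, the {\bf $r$-neutralized local entropy} and its lower version are
\begin{align*}
h^r_{\mu,d}(f,x)&=\varlimsup_{n\to\infty}-\frac1n\log\mu(B(x,n,e^{-nr})),\\
\underline h^r_{\mu,d}(f,x)&=\varliminf_{n\to\infty}-\frac1n\log\mu(B(x,n,e^{-nr})).
\end{align*}
Their integrals are denoted by $h^r_{\mu,d}(f)$ and $\underline h^r_{\mu,d}(f)$. We write $h_\mu(f,x)$ for the Brin--Katok local entropy, and
\[
d_\mu(x)=\lim_{\rho\to0}\frac{\log\mu(B(x,\rho))}{\log\rho}
\]
for the {\bf pointwise dimension}, when the limit exists. The unstable and stable pointwise dimensions $d^u_\mu(x)$ and $d^s_\mu(x)$ are recalled in \S\ref{smooth}. The multiplicity of the Lyapunov exponent $0$ is $d^c(x)$, and $\mu$ is {\bf hyperbolic} if $d^c=0$ almost everywhere.

\begin{theorem}\label{general}
Let $r>0$. For $\mu$-a.e. $x$,
\begin{align*}
\underline h^r_{\mu,d}(f,x)&\ge h_\mu(f,x)+r\bigl(d^u_\mu(x)+d^s_\mu(x)\bigr),\\
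h^r_{\mu,d}(f,x)&\le h_\mu(f,x)+r\bigl(d^u_\mu(x)+d^s_\mu(x)+d^c(x)\bigr).
\end{align*}
\end{theorem}

The upper bound is \cite[Theorem 1.1]{DQ}. The lower bound is obtained there for hyperbolic measures, by a separate argument. For such measures the bounds meet, and we recover the main theorem of that paper.

\begin{theorem}[{\cite[Theorem 1.2]{DQ}}]\label{main}
Let $\mu$ be hyperbolic and $r>0$. For $\mu$-a.e. $x$, the dimension $d_\mu(x)$ exists and
\[
h^r_{\mu,d}(f,x)=\underline h^r_{\mu,d}(f,x)=h_\mu(f,x)+r\bigl(d^u_\mu(x)+d^s_\mu(x)\bigr)=h_\mu(f,x)+rd_\mu(x).
\]
If $\mu$ is also ergodic, this common value is almost everywhere equal to
\[
h^r_{\mu,d}(f)=\underline h^r_{\mu,d}(f)=h_\mu(f)+r\dim_H\mu .
\]
\end{theorem}

The proof in \cite{DQ} adapts the method of Barreira, Pesin and Schmeling \cite{BPS}. It compares two classes of rectangles through seven counting lemmas. It also needs covering and density lemmas for Bowen balls, a Carath\'eodory-type entropy of subsets, and the leafwise formula of \cite{O24}. The counting method remains in use; see the recent work of Brown and Lee \cite{BL}. The closest earlier simplification is \cite[\S4]{ORH}, which bounds the pointwise dimension of any ergodic measure below by $d^u_\mu+d^s_\mu$. It uses covers by Bowen balls, and rests on a Besicovitch-type lemma for them.

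Our argument runs as follows. Given a Bowen ball $B$ at $x$, let $a$ be the total $\mu$-measure of the long past cylinders that meet $B$ in a good point. Define $c$ in the same way with future cylinders. For a hyperbolic measure we show that
\[
\mu^s_x(B)\approx a,\qquad \mu^u_x(B)\approx c,\qquad \mu(B)\approx ac,
\]
where $\mu^s_x$ and $\mu^u_x$ are the stable and unstable conditional measures. The three upper bounds come from summing the Shannon--McMillan--Breiman estimates over cylinders. For the lower bound on $\mu(B)$, we put the mass $\mu(A)\mu(C)$ at the place where a past cylinder $A$ comes close to a future cylinder $C$. The resulting measure has total mass at most one and gives at least $ac$ to a slight enlargement of $B$. By Fubini's theorem, no such measure can be much larger than $\mu$ on balls about $\mu$-typical points. The other two lower bounds are proved in the same way.

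The results we quote are classical ones on which \cite{DQ} also relies. They are stated in \S\ref{smooth}. No lemma of \cite{DQ}, no covering theorem and no product structure theorem is assumed. In particular, the leafwise formula and the identity $d_\mu=d^u_\mu+d^s_\mu$ of \cite{BPS} are both proved here.

\begin{remark}
The use of past and future cylinders of a Ma\~n\'e partition goes back to \cite[\S12]{LY2} and \cite{BPS}. The change of conditional measures in Lemma \ref{leaf} is the one used in \cite{O24}. Lemma \ref{compare} is a metric form of the likelihood ratio bound of information theory; see \cite{AC}. Its application here was suggested by the inequality between internal and external information cost in communication complexity \cite{BBCR}.
\end{remark}

\subsection{Extremal measures}

Dong and Qiao applied their formula to invariant measures that maximize $h^r_{\nu,d}(f)$, called {\bf MM$r$NE}. They followed the case analysis of Barreira and Wolf \cite{BW} for measures of maximal dimension. That analysis can be replaced by a first-order condition, an idea familiar from nonlinear thermodynamic formalism \cite{BKL}.

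\begin{theorem}[{cf. \cite[Theorem 1.3]{DQ}}]\label{max}
Let $M$ be a surface and $\Omega$ a compact, locally maximal, topologically mixing hyperbolic set of $f$. For every $r>0$, the system $f|_\Omega$ has an ergodic MM$r$NE, and every ergodic MM$r$NE $\mu_r$ is the equilibrium state of a H\"older potential. Moreover,
\begin{itemize}
\item[(1)] as $r\to0$, the measures $\mu_r$ tend to the measure of maximal entropy;
\item[(2)] as $r\to\infty$, all their limit points have maximal Hausdorff dimension.
\end{itemize}
\end{theorem}

This excludes the possibility, left open in \cite{DQ}, that $\mu_r$ is not an equilibrium state.

\subsection{Outline of the paper}
In \S\ref{smooth} we collect the preliminaries and prove Theorems \ref{general} and \ref{main}. In \S\ref{extremal} we deduce Theorem \ref{max}.

\section{$r$-neutralized local entropy for smooth systems}\label{smooth}

Let $D\ge1$ be a Lipschitz constant for $f$ and $f^{-1}$. Up to a null set, $M$ is a countable union of invariant sets $X$ of Lyapunov regular points with the following property: the dimensions of $E^u,E^c,E^s$ are constant on $X$, and for some $\chi\in(0,1)$ all nonzero exponents on $X$ exceed $2\chi$ in absolute value. It suffices to consider the points of one such $X$. Fix $0<\epsilon<\chi/3$.

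We first recall Lyapunov charts and unstable manifolds; see \cite[\S2]{LY1} and \cite{BP}. Give $\mathbb R^u\times\mathbb R^c\times\mathbb R^s$ the norm $|w|=\max\{|w^u|,|w^c|,|w^s|\}$. A vector has {\bf type $u$} if $|w|=|w^u|$, and similarly for $c$ and $s$. There are a measurable function $\ell:X\to[1,\infty)$ with $\ell(f^{\pm1}x)\le e^\epsilon\ell(x)$, and charts
\[
\Psi_x:B(x,1/\ell(x))\to\mathbb R^u\times\mathbb R^c\times\mathbb R^s,\qquad \Psi_xx=0,
\]
with the properties below. We say that $y$ {\bf follows} $x$ on a set of times $J$ if $d(f^jx,f^jy)<1/\ell(f^jx)$ for all $j\in J$.
\begin{itemize}
\item[(C1)] $d(y,z)\le|\Psi_xy-\Psi_xz|\le\ell(x)d(y,z)$.
\item[(C2)] Suppose that $w=\Psi_xy-\Psi_xz$ and $w'=\Psi_{fx}fy-\Psi_{fx}fz$ are defined. If $w$ has type $u$, then so does $w'$, and $|w'|\ge e^\chi|w|$. If $w'$ does not have type $u$, then $|w'|\le e^\epsilon|w|$.
\item[(C3)] Let $V^u(x)$ be the set of points of the global unstable manifold $W^u(x)$ that follow $x$ on $(-\infty,0]$. It is a relatively compact neighborhood of $x$ in $W^u(x)$, and $\Psi_xy$ has type $u$ for all $y\in V^u(x)$.
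\end{itemize}
These are the inverses of the usual charts, rescaled by a constant and restricted to smaller domains. Property (C2) holds because, in charts with tolerance $\epsilon'\ll\epsilon$, the map $f$ differs from its block diagonal linear part by an $\epsilon'$-Lipschitz map. Property (C3) holds because $V^u(x)$ is a neighborhood of $x$ in the local unstable manifold, which is a graph of slope at most $1$ over $\mathbb R^u$.

Next, there is a measurable partition $\xi^u$, with conditional measures $\mu^u_x$, such that the following hold almost everywhere.
\begin{itemize}
\item[(P1)] The partition $f^{-1}\xi^u$ refines $\xi^u$, and $\xi^u(x)$ is a relatively compact neighborhood of $x$ in $W^u(x)$. See \cite{LS} and \cite[\S3]{LY1}.
\item[(P2)] The limit $d^u_\mu(x)=\lim_{\rho\to0}\log\mu^u_x(B(x,\rho))/\log\rho$ exists and is $f$-invariant. See \cite[\S7]{LY2}.
\item[(P3)] $-\frac1n\log\mu^u_x\bigl((f^{-n}\xi^u)(x)\bigr)\to h_\mu(f,x)$. This is Birkhoff's theorem together with the identity $H_\mu(f^{-1}\xi^u\mid\xi^u)=h_\mu(f)$ of \cite[\S5]{LY1}.
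\end{itemize}
By (P1), leafwise balls give the same limit in (P2). For the regularity $C^{1+\alpha}$, see \cite{Brown}. Ergodicity is not needed, since $\mu$ and its ergodic components have the same conditional measures \cite[\S6.2]{LY1}, and $h_\mu(f,x)$ is the entropy of the component of $x$ (see \cite{BK} and \cite[\S3]{ORH}).

All these statements, and the three consequences below, have counterparts for $f^{-1}$ with $s$ in place of $u$. We refer to them by the same labels.

First, if $y$ follows $x$ on $[0,N]$, then
\begin{equation}\label{follow}
d(f^jx,f^jy)\le\ell(x)e^{\epsilon j}d(x,y)+e^{-\chi(N-j)},\qquad 0\le j\le N.
\end{equation}
Indeed, put $w_j=\Psi_{f^jx}f^jy$. If $w_j$ has type $u$, then $|w_j|\le e^{-\chi(N-j)}|w_N|$, and $|w_N|\le1$. Otherwise none of $w_0,\dots,w_j$ has type $u$, and $|w_j|\le e^{\epsilon j}|w_0|$.

Second, if $y\in V^u(x)$, then every $w_{-j}$ has type $u$, so that
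\begin{equation}\label{contract}
d(f^{-j}x,f^{-j}y)\le\ell(x)d(x,y),\qquad j\ge0.
\end{equation}

Third, for $L\ge1$ let $\Lambda$ be the set of $x\in X$ such that $\ell(x)\le L$ and
\[
\xi^*(x)\cap B(x,1/L)=V^*(x)\cap B(x,1/L)\qquad\text{for }*=u,s.
\]
Two relatively compact neighborhoods of $x$ in an injectively immersed manifold coincide inside a small ball of $M$ about $x$. Hence $\Lambda$ increases to almost all of $X$ as $L\to\infty$, and we may fix $L$ and work on $\Lambda$. Suppose that $x,f^nx\in\Lambda$ and that $y\in\xi^u(x)$ follows $x$ on $[0,n]$. Then
\begin{equation}\label{atom}
d(x,y)<1/L\ \text{ and }\ d(f^nx,f^ny)<1/L\quad\Longrightarrow\quad f^ny\in\xi^u(f^nx),
\end{equation}
because $y\in V^u(x)$, and therefore $f^ny\in V^u(f^nx)$.

We can now compute the decay rates along the leaves.

\begin{lemma}\label{leaf}
Let $r>0$. For a.e. $x$, as $n\to\infty$,
\begin{align*}
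-\tfrac1n\log\mu^s_x(B(x,n,e^{-nr}))&\to rd^s_\mu(x),\\
-\tfrac1n\log\mu^u_x(B(x,n,e^{-nr}))&\to h_\mu(f,x)+rd^u_\mu(x).
\end{align*}
\end{lemma}

\begin{proof}
The statement does not involve $\epsilon$, so we may assume $\epsilon<r$. Put $\rho=e^{-nr}$. For $x\in\Lambda$, \eqref{contract} gives $\xi^s(x)\cap B(x,\rho/L)\subset B(x,n,\rho)\subset B(x,\rho)$, and the first limit follows.

For the second, by Egorov's theorem we may take $x$ in a set $G\subset\Lambda$ on which the convergence in (P2) is uniform. If $f^nx\in G$ and $n$ is so large that $D\rho<e^{-\epsilon n}/L$, then
\[
\xi^u(f^nx)\cap B(f^nx,\rho/L)\subset f^n\bigl(\xi^u(x)\cap B(x,n,\rho)\bigr)\subset\xi^u(f^nx)\cap B(f^nx,D\rho).
\]
The first inclusion follows from (P1) and \eqref{contract}, and the second from \eqref{atom}. Since $\mu$ is invariant, for Borel sets $E\subset\xi^u(f^nx)$ we have
\[
\mu^u_x(f^{-n}E)=\mu^u_x\bigl((f^{-n}\xi^u)(x)\bigr)\,\mu^u_{f^nx}(E).
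\]
Thus (P2) and (P3) give the limit along the return times $n_i$ of $x$ to $G$. This suffices, because the balls $B(x,n,e^{-nr})$ decrease with $n$, and $n_{i+1}/n_i\to1$ by Birkhoff's theorem.
\end{proof}

For a countable partition $\mathcal P$, the {\bf past cylinders} and {\bf future cylinders} of length $N$ are the atoms of $\mathcal P^-_N=\bigvee_{j=0}^Nf^j\mathcal P$ and $\mathcal P^+_N=\bigvee_{j=0}^Nf^{-j}\mathcal P$, respectively. The following construction is standard.

\begin{lemma}\label{partition}
There is a countable partition $\mathcal P$ such that, for a.e. $x\in\Lambda$, the cylinders $A=\mathcal P^-_N(x)$ and $C=\mathcal P^+_N(x)$ have the following properties.
\begin{itemize}
\item[(i)] For every $N$, the points of $A$ follow $x$ on $[-N,0]$, and those of $C$ follow $x$ on $[0,N]$.
\item[(ii)] As $N\to\infty$,
\[
\mu^s_x(A)\le e^{o(N)}\mu(A),\quad \mu^u_x(C)\le e^{o(N)}\mu(C),\quad \mu(A\cap C)\le e^{o(N)}\mu(A)\mu(C).
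\]
\end{itemize}
\end{lemma}

\begin{proof}
Ma\~n\'e's lemma \cite[Lemma 2]{M} says that if $\psi:M\to(0,1)$ has integrable logarithm, then some countable partition of finite entropy satisfies $\operatorname{diam}\mathcal P(x)\le\psi(x)$ almost everywhere. On $\Lambda$, let $\tau$ be the sum of the first return times under $f$ and $f^{-1}$. Elsewhere let $\tau=1$. By Kac's lemma $\tau$ is integrable, so we can take $\psi=L^{-1}(eD)^{-\tau}$.

(i) Let $y\in C$ and $0\le j\le N$, and let $i\le j$ be the last time with $f^ix\in\Lambda$. Then
\[
d(f^jx,f^jy)\le D^{j-i}\psi(f^ix)<L^{-1}e^{-(j-i)}\le1/\ell(f^jx).
\]
The argument for $A$ is symmetric.

(ii) Let $g(x)\le h_\mu(f,x)$ be the entropy of $f$ relative to $\mathcal P$ for the ergodic component of $x$. The Shannon--McMillan--Breiman theorem gives
\[
\mu(A)=e^{-Ng(x)+o(N)},\quad\mu(C)=e^{-Ng(x)+o(N)},\quad\mu(A\cap C)=e^{-2Ng(x)+o(N)}.
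\]
(The two-sided form has the usual proof: $\log(\mu(A)/\mu(A\cap C))=\sum_{j=1}^NI_{N+j}(f^jx)$, where $I_m$ is the information of $\mathcal P$ given $\bigvee_{i=1}^mf^i\mathcal P$.) This proves the third inequality.

Now let $n\le N$ be the last time with $f^nx\in\Lambda$, so that $n/N\to1$. By (i), \eqref{atom} and $\psi<1/L$, we have $\xi^u(x)\cap C\subset(f^{-n}\xi^u)(x)$. Hence (P3) gives $\mu^u_x(C)\le e^{-Nh_\mu(f,x)+o(N)}$, which proves the second inequality. The first is symmetric.
\end{proof}

\subsection{Proof of Theorem \ref{general}}

The next lemma involves no dynamics. It takes the place of both the covering lemmas and the density lemmas.

\begin{lemma}\label{compare}
Let $\lambda,\nu_1,\nu_2,\dots$ be Borel measures on $M$ of mass at most $1$, and let $\rho_n>0$. For $\lambda$-a.e. $x$ and all large $n$,
\[
\nu_n(B(x,n,\rho_n))\le n^2\lambda(B(x,n,2\rho_n)).
\]
\end{lemma}

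\begin{proof}
If $x\in B(y,n,\rho_n)$, then $B(x,n,2\rho_n)\supset B(y,n,\rho_n)$. By Fubini's theorem,
\[
\int\frac{\nu_n(B(x,n,\rho_n))}{\lambda(B(x,n,2\rho_n))}\,\rd\lambda(x)
=\int\!\!\int_{B(y,n,\rho_n)}\frac{\rd\lambda(x)}{\lambda(B(x,n,2\rho_n))}\,\rd\nu_n(y)\le1.
\]
So the $n$-th inequality fails on a set of $\lambda$-measure at most $n^{-2}$, and the Borel--Cantelli lemma applies.
\end{proof}

Fix $r>2\epsilon$ and an integer $k$ with $e^{(\chi-2\epsilon)k}\ge2L^2$. For each $n$ put
\[
\rho=e^{-nr},\qquad R=\tfrac12e^{-n(r-2\epsilon)},\qquad N=\lceil1+r/\chi\rceil\,n,
\]
so that $e^{-\chi(N-n)}\le\rho$. From now on, $A$ denotes a past cylinder and $C$ a future cylinder of length $N$.

Almost all of $\Lambda$ is covered by countably many Borel sets $\Gamma\subset\Lambda$ with the following properties.
\begin{itemize}
\item[(a)] $\operatorname{diam}\Gamma<L^{-1}(eD)^{-k}$. In particular, any two points of $\Gamma$ follow each other on $[-k,k]$.
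\item[(b)] There is $n_0$ such that Lemma \ref{partition} holds at every point of $\Gamma$ for all $n\ge n_0$, with $e^{\epsilon n}$ in place of $e^{o(N)}$.
\end{itemize}
Fix one such $\Gamma$. For a cylinder $E$, define its {\bf thickening}
\[
\widehat E=\{z\in\Gamma:\ E\cap\Gamma\cap B(z,n,\rho)\ne\varnothing\}.
\]
The geometric input is that past and future cylinders are transverse, except in the central direction.

\begin{lemma}\label{cross}
There is a constant $K$ such that, for all large $n$ and all $A$ and $C$,
\begin{itemize}
\item[(i)] $\widehat C$ meets each atom of $\xi^u$, and $\widehat A$ meets each atom of $\xi^s$, in a set of $d_n$-diameter less than $R$;
\item[(ii)] $\widehat A\cap\widehat C$ is a union of at most $K\rho^{-d^c}$ sets of $d_n$-diameter less than $R$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $\sigma=5D^k\rho$, and take $n>\max\{k,n_0\}$ so large that $2Le^{\epsilon n}\sigma<R$. For $z,z'\in\Gamma$ write $t_j=d(f^jz,f^jz')$.

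If $z,z'\in\widehat C$, choose $y,y'\in C\cap\Gamma$ with $d_n(y,z),d_n(y',z')<\rho$. Since $y'$ follows $y$ on $[0,N]$, \eqref{follow} gives
\begin{equation}\label{forward}
t_j\le Le^{\epsilon j}(t_0+2\rho)+3\rho\le Le^{\epsilon j}(t_0+\sigma),\qquad0\le j<n.
\end{equation}
If $z,z'\in\widehat A$, the same argument for $f^{-1}$ gives
\begin{equation}\label{backward}
t_{-k}\le Le^{\epsilon k}(t_0+2\rho)+\rho+2D^k\rho\le Le^{\epsilon k}(t_0+\sigma).
\end{equation}
On the other hand, let $x\in\Gamma$ and $w=\Psi_xz'-\Psi_xz$. If $w$ has type $u$, then (a), (C1) and (C2) give
\[
t_k\ge L^{-1}e^{(\chi-\epsilon)k}t_0\ge2Le^{\epsilon k}t_0.
\]
If $w$ has type $s$, the same lower bound holds for $t_{-k}$. Comparing with \eqref{forward} and \eqref{backward}, we obtain
\begin{equation}\label{close}
t_0\le\sigma\quad\text{if}\quad
\begin{cases}
z,z'\in\widehat C\text{ and $w$ has type $u$, or}\\
z,z'\in\widehat A\text{ and $w$ has type $s$.}
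\end{cases}
\end{equation}

(i) Take $x=z$. If $z,z'\in\widehat C$ lie in one atom of $\xi^u$, then $z'\in V^u(z)$, so $w$ has type $u$. Thus $t_0\le\sigma$, and \eqref{forward} gives $d_n(z,z')\le2Le^{\epsilon n}\sigma$. If $z,z'\in\widehat A$ lie in one atom of $\xi^s$, then $z'\in V^s(z)$, so $w$ has type $s$. Again $t_0\le\sigma$, and \eqref{contract} gives $d_n(z,z')\le L\sigma$.

(ii) Fix any $x\in\Gamma$. Divide the unit ball of $\mathbb R^c$ into at most $K\rho^{-d^c}$ sets of diameter at most $\rho$, and divide $\widehat A\cap\widehat C$ accordingly by the central coordinate of $\Psi_x$. Let $z,z'$ lie in the same piece. If $w$ has type $c$, then $t_0\le|w^c|\le\rho$. Otherwise \eqref{close} applies. In both cases $t_0\le\sigma$, and \eqref{forward} gives $d_n(z,z')\le2Le^{\epsilon n}\sigma$.
\end{proof}

For $x\in\Gamma$, define
\[
a_n(x)=\sum_{A:\ x\in\widehat A}\mu(A),\qquad c_n(x)=\sum_{C:\ x\in\widehat C}\mu(C),
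\]
and put $B_n'=B(x,n,e^{-n(r+\epsilon)})$ and $B_n''=B(x,n,e^{-n(r-2\epsilon)})=B(x,n,2R)$. We write $p_n\lesssim q_n$ if $p_n\le e^{2\epsilon n}q_n$ for all large $n$.

\begin{lemma}\label{six}
For a.e. $x\in\Gamma$,
\begin{gather*}
\mu^s_x(B_n')\lesssim a_n(x)\lesssim\mu^s_x(B_n''),\qquad
\mu^u_x(B_n')\lesssim c_n(x)\lesssim\mu^u_x(B_n''),\\
\mu(B_n')\lesssim a_n(x)c_n(x)\lesssim\rho^{-d^c}\mu(B_n'').
\end{gather*}
\end{lemma}

\begin{proof}
We begin with $\mu$. Lemma \ref{compare}, with $\lambda=\mu|_\Gamma$ and $\nu_n=\mu$, gives
\[
\mu(B_n')\le\mu(B(x,n,\rho/2))\le n^2\mu(\Gamma\cap B(x,n,\rho))
\]
for large $n$. If $A\cap C$ meets $\Gamma\cap B(x,n,\rho)$, then $x\in\widehat A\cap\widehat C$, and (b) gives $\mu(A\cap C)\le e^{\epsilon n}\mu(A)\mu(C)$. Summing over these pairs, we get $\mu(B_n')\le n^2e^{\epsilon n}a_n(x)c_n(x)$.

For the opposite bound, take each pair $(A,C)$ and put the mass $K^{-1}\rho^{d^c}\mu(A)\mu(C)$ at one point of each nonempty piece in Lemma \ref{cross}(ii). This defines a measure $\nu_n$ of mass at most $1$, which does not depend on $x$. Every pair with $x\in\widehat A\cap\widehat C$ has one of its points in $B(x,n,R)$. By Lemma \ref{compare}, for large $n$,
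\[
K^{-1}\rho^{d^c}a_n(x)c_n(x)\le\nu_n(B(x,n,R))\le n^2\mu(B_n'').
\]

Next, fix an atom $W$ of $\xi^u$, with conditional measure $m$. If $C$ meets $W\cap\Gamma\cap B(x,n,\rho)$, then $x\in\widehat C$, and (b) gives $m(C)\le e^{\epsilon n}\mu(C)$. As before, for $m$-a.e. $x\in\Gamma$ and large $n$,
\[
m(B_n')\le n^2m(\Gamma\cap B(x,n,\rho))\le n^2e^{\epsilon n}c_n(x).
\]
Now let $\nu_n$ put the mass $\mu(C)$ at one point of each nonempty set $\widehat C\cap W$. By Lemma \ref{cross}(i) and Lemma \ref{compare}, for $m$-a.e. $x\in\Gamma$ and large $n$,
\[
c_n(x)\le\nu_n(B(x,n,R))\le n^2m(B_n'').
\]
The resulting inequalities between $c_n(x)$ and $\mu^u_x$ are measurable conditions on $x$ that do not involve the chosen points. They hold almost everywhere on almost every atom, hence $\mu$-almost everywhere on $\Gamma$. The proof for $\mu^s_x$ is the same, with $A$ in place of $C$.
\end{proof}

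Multiplying the inequalities of Lemma \ref{six}, we find for a.e. $x\in\Gamma$ and large $n$ that
\[
\mu(B_n')\le e^{6\epsilon n}\mu^s_x(B_n'')\mu^u_x(B_n''),\qquad
\mu^s_x(B_n')\mu^u_x(B_n')\le e^{6\epsilon n+nrd^c}\mu(B_n'').
\]
By Lemma \ref{leaf}, it follows that
\begin{align*}
\underline h^{r+\epsilon}_{\mu,d}(f,x)&\ge h_\mu(f,x)+(r-2\epsilon)\bigl(d^u_\mu(x)+d^s_\mu(x)\bigr)-6\epsilon,\\
h^{r-2\epsilon}_{\mu,d}(f,x)&\le h_\mu(f,x)+(r+\epsilon)\bigl(d^u_\mu(x)+d^s_\mu(x)\bigr)+rd^c+6\epsilon.
\end{align*}
Since $\Gamma$ and $L$ were arbitrary, these bounds hold almost everywhere on $X$ for each $r>2\epsilon$. Replace $r$ by $r-\epsilon$ in the first and by $r+2\epsilon$ in the second, and let $\epsilon\to0$ along a sequence. This proves Theorem \ref{general}. \qed

\subsection{Proof of Theorem \ref{main}}

Since $d^c=0$, Theorem \ref{general} gives the first two equalities. Let $\overline d_\mu(x)$ and $\underline d_\mu(x)$ be the upper and lower pointwise dimensions. They can be computed along any geometric sequence of radii, so the inclusions
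\[
B(x,D^{-n}e^{-nr})\subset B(x,n,e^{-nr})\subset B(x,e^{-nr})
\]
show that, for a.e. $x$ and every positive integer $r$,
\[
r\,\overline d_\mu(x)\le h_\mu(f,x)+r\bigl(d^u_\mu(x)+d^s_\mu(x)\bigr)\le(r+\log D)\,\underline d_\mu(x).
\]
Dividing by $r$ and letting $r\to\infty$, we see that $d_\mu(x)$ exists and equals $d^u_\mu(x)+d^s_\mu(x)$.

If $\mu$ is ergodic, then $h_\mu(f,x)=h_\mu(f)$ and $d_\mu(x)$ is constant almost everywhere. A measure with constant pointwise dimension has that constant as its Hausdorff dimension \cite{Y82}. Integration completes the proof. \qed

\section{Measures maximizing $r$-neutralized entropy}\label{extremal}

All measures in this section are invariant probability measures on $\Omega$. We assume that $E^u$ and $E^s$ are one-dimensional, since otherwise $\Omega$ is a single point.

\subsection{A first-order condition}

The functions $\phi_u=\log\|Df|_{E^u}\|$ and $\phi_s=\log\|Df|_{E^s}\|$ are H\"older continuous on $\Omega$. Their integrals $\lambda_u(\nu)>0>\lambda_s(\nu)$ are affine and weak* continuous in $\nu$. Entropy is affine and upper semicontinuous, and each H\"older potential has a unique equilibrium state, which is ergodic \cite{Bo}. For $t\ge0$ put
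\[
G_t(\nu)=t+\frac1{\lambda_u(\nu)}-\frac1{\lambda_s(\nu)},\qquad F_t(\nu)=h_\nu(f)\,G_t(\nu).
\]
The function $F_t$ is upper semicontinuous, so it attains its maximum. Young's formula \cite{Y82} says that $\dim_H\nu=F_0(\nu)$ for ergodic $\nu$.

\begin{lemma}\label{first-order}
Every maximizer $m$ of $F_t$ is the equilibrium state of a H\"older potential. In particular, it is ergodic.
\end{lemma}

\begin{proof}
Put $p=h_m(f)/(G_t(m)\lambda_u(m)^2)$ and $q=h_m(f)/(G_t(m)\lambda_s(m)^2)$. For any $\nu$, the derivative of $\theta\mapsto F_t((1-\theta)m+\theta\nu)$ at $0$ is nonpositive. After division by $G_t(m)>0$, this reads
\[
h_\nu(f)-p\lambda_u(\nu)+q\lambda_s(\nu)\le h_m(f)-p\lambda_u(m)+q\lambda_s(m).
\]
Thus $m$ is the equilibrium state of $-p\phi_u+q\phi_s$.
\end{proof}

\subsection{Proof of Theorem \ref{max}}

A measure $\nu$ and its ergodic components $\nu_x$ have the same stable and unstable conditional measures. So Theorem \ref{main} gives $d_\nu(x)=F_0(\nu_x)$ almost everywhere, and therefore
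\[
h^r_{\nu,d}(f)=r\int F_{1/r}(\nu_x)\,\rd\nu(x)\le r\max F_{1/r},\qquad \dim_H\nu\le\max F_0 .
\]
By Lemma \ref{first-order}, the maximizers of $F_{1/r}$ are ergodic, so they attain the first bound. Hence they are exactly the ergodic MM$r$NE, and the first assertion follows.

Comparison with the measure of maximal entropy gives $h_{\mu_r}(f)\ge h_{\rm top}(f|_\Omega)-2r$. Upper semicontinuity and the uniqueness of that measure yield (1). Similarly, $F_0(\mu_r)\ge\max F_0-h_{\rm top}(f|_\Omega)/r$, so every limit point $m$ as $r\to\infty$ maximizes $F_0$. By Lemma \ref{first-order} it is ergodic, and hence $\dim_Hm=\max F_0$. This proves (2). \qed

\begin{thebibliography}{99}

\bibitem{AC} P. H. Algoet and T. M. Cover, {\it A sandwich proof of the Shannon--McMillan--Breiman theorem}. Ann. Probab. {\bf 16} (1988), 899--909.

\bibitem{BBCR} B. Barak, M. Braverman, X. Chen and A. Rao, {\it How to compress interactive communication}. SIAM J. Comput. {\bf 42} (2013), 1327--1363.

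\bibitem{BP} L. Barreira and Ya. Pesin, {\it Nonuniform Hyperbolicity}. Encyclopedia Math. Appl. {\bf 115}, Cambridge University Press, Cambridge (2007).

\bibitem{BPS} L. Barreira, Ya. Pesin and J. Schmeling, {\it Dimension and product structure of hyperbolic measures}. Ann. of Math. (2) {\bf 149} (1999), 755--783.

\bibitem{BW} L. Barreira and C. Wolf, {\it Measures of maximal dimension for hyperbolic diffeomorphisms}. Comm. Math. Phys. {\bf 239} (2003), 93--113.

\bibitem{O24} S. Ben Ovadia, {\it Tubular dimension: leaf-wise asymptotic local product structure, and entropy and volume growth}. arXiv:2402.02496.

\bibitem{ORH} S. Ben Ovadia and F. Rodriguez Hertz, {\it Neutralized local entropy and dimension bounds for invariant measures}. Int. Math. Res. Not. (2024), no. 11, 9469--9481.

\bibitem{Bo} R. Bowen, {\it Equilibrium states and the ergodic theory of Anosov diffeomorphisms}. Lecture Notes in Math. {\bf 470}, Springer, Berlin (1975).

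\bibitem{BK} M. Brin and A. Katok, {\it On local entropy}. Lecture Notes in Math. {\bf 1007} (1983), 30--38.

\bibitem{Brown} A. Brown, {\it Smoothness of stable holonomies inside center-stable manifolds}. Ergodic Theory Dynam. Systems {\bf 42} (2022), doi:10.1017/etds.2021.99.

\bibitem{BL} A. Brown and H. Lee, {\it Exact dimensionality of hyperbolic stationary measures}. arXiv:2611.41830.

\bibitem{BKL} J. Buzzi, B. Kloeckner and R. Leplaideur, {\it Nonlinear thermodynamical formalism}. Ann. H. Lebesgue {\bf 6} (2023), 1429--1477.

\bibitem{CKX} E. Chen, T. K\"upper and Y. Xie, {\it Dimensions and entropies for an expansive homeomorphism}. arXiv:2502.18162.

\bibitem{CXZ} E. Chen, Y. Xie and X. Zhou, {\it Variational principles for $r$-neutralized Pfister--Sullivan entropy}. arXiv:2610.11639.

\bibitem{DQ} C. Dong and Q. Qiao, {\it On $r$-neutralized entropy: entropy formula and existence of measures attaining the supremum}. arXiv:2408.02397.

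\bibitem{LS} F. Ledrappier and J.-M. Strelcyn, {\it A proof of the estimation from below in Pesin's entropy formula}. Ergodic Theory Dynam. Systems {\bf 2} (1982), 203--219.

\bibitem{LY1} F. Ledrappier and L.-S. Young, {\it The metric entropy of diffeomorphisms. I. Characterization of measures satisfying Pesin's entropy formula}. Ann. of Math. (2) {\bf 122} (1985), 509--539.

\bibitem{LY2} F. Ledrappier and L.-S. Young, {\it The metric entropy of diffeomorphisms. II. Relations between entropy, exponents and dimension}. Ann. of Math. (2) {\bf 122} (1985), 540--574.

\bibitem{M} R. Ma\~n\'e, {\it A proof of Pesin's formula}. Ergodic Theory Dynam. Systems {\bf 1} (1981), 95--102.

\bibitem{Y82} L.-S. Young, {\it Dimension, entropy and Lyapunov exponents}. Ergodic Theory Dynam. Systems {\bf 2} (1982), 109--124.

\end{thebibliography}
\end{document}
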